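\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Pand}{\mathcal{P}_{\mathrm{and}}}
\newcommand{\Por}{\mathcal{P}_{\mathrm{or}}}

\begin{document}

\begin{center}
{\bf\large On the minimax rate for average treatment effects\\ when the nuisance functions are deep ReLU networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how accurately an average treatment effect can be estimated when the propensity score and the outcome regressions are deep ReLU networks. First-order debiasing leaves a bias of the order of the squared learning error. For smoothness classes most of this bias can be removed, and the existing impossibility results for machine learning concern worst-case function classes rather than networks. We first show that a network can hide a confounder among the observed covariates. We then deduce that, for networks of width $N\ge25$ and depth $L\ge170$ with bounded weights, the minimax error is of exact order $n^{-1/2}+\min(1,N^2L^2\log N/n)$. The lower bound holds with a single covariate of known distribution. The upper bound holds for any covariate distribution, and needs only the propensity score or the outcome regressions to be networks. Root-$n$ estimation is therefore possible if and only if $N^2L^2\log N=O(\sqrt n)$. The results are applied to confidence intervals, to tests of no effect, and to the noise variance in network regression.
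\end{abstract}

\section{Introduction}

Deep neural networks are a standard tool for adjusting for covariates in observational studies. The usual framework is as follows. We observe $n$ independent copies of $(X,A,Y)$, with covariates $X\in[0,1]^d$, a treatment $A\in\{0,1\}$ and an outcome $Y\in[0,1]$. The propensity score and the outcome regressions are
\[
p(x)=\PP(A=1\mid X=x),\qquad \mu_a(x)=\E(Y\mid A=a,X=x),\quad a=0,1 .
\]
We assume that $\kappa\le p\le1-\kappa$ for a known $\kappa\in(0,1/4]$. The parameter of interest is
\begin{equation}\label{ate}
\theta=\E\{\mu_1(X)-\mu_0(X)\},
\end{equation}
which is the average treatment effect when there is no unmeasured confounding.

Let $\F(N,L)$ be the set of functions from $[0,1]^d$ to $[0,1]$ of the form
\[
T_{\ell+1}\circ(\cdot)_+\circ T_\ell\circ\cdots\circ(\cdot)_+\circ T_1,\qquad 1\le \ell\le L .
\]
Here $(\cdot)_+$ is the coordinatewise positive part, every hidden layer has at most $N$ neurons, and the $T_i$ are affine maps whose weights and offsets lie in $[-1,1]$. The complexity of this class is measured by
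\begin{equation}\label{V}
V=N^2L^2\log N ,
\end{equation}
see \citet{BHLM} and \citet{OB}. A regression function in $\F(N,L)$ can be learned with a squared $L^2$ error of order $V/n$, up to logarithms \citep{SH,FLM}.

The classical estimator of $\theta$ is the doubly robust one \citep{RRZ}, also known as double machine learning \citep{DML}. Its bias is bounded by the product of the $L^2$ errors made on $p$ and on $\mu_a$. With networks this product is about $V/n$. Root-$n$ inference after deep learning, first justified by \citet{FLM}, therefore rests on the requirement that $V$ be smaller than $\sqrt n$.

There are good reasons to ask whether this requirement is an artefact of the estimator. For H\"older classes and a regular covariate density, higher-order influence functions estimate the second-order bias and subtract it, which halves the smoothness needed for the root-$n$ rate \citep{R08,R17}. In a linear space of dimension $k$ with known design, the same device reduces an error $k/n$ to $\sqrt k/n$. An analogous gain for networks would allow $V$ to be of order $n$. Finding minimax rates outside H\"older classes is one of the open problems listed by \citet[Section 5.2]{Kennedy}.

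Several recent lower bounds point in the other direction. \citet{BKW} and \citet{JS} prove that first-order estimators are optimal when the nuisance functions are only known to lie in $L^2$ balls around given estimates. For the partially linear model, \citet{GYCF}, \citet{Gu} and \citet{HS} obtain sharp rates for black-box learners described by their approximation and stochastic errors. These results are deliberately structure-agnostic. They allow arbitrarily rough functions, or take a worst case over the function class, so they do not exclude an estimator that exploits the structure of networks. Sharp results for a specified class are available in sparse linear models \citep{CG,GYCF}. To our knowledge, none is available for deep networks.

The aim of this paper is to settle the question for $\F(N,L)$: the bias $V/n$ cannot be corrected, not even by a logarithmic factor. The main step, Theorem~\ref{T1}, is the construction of a family of networks that cannot be told apart from an unobserved coin toss. The usual prior, with independent signs on $V$ fixed cells \citep{R09}, only gives the bound $\sqrt V/n$, because two observations in the same cell have correlated residuals. We use fewer cells, about one per weight, and spend the $L\log N$ bits that a weight can carry on the frequency of a square wave.

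The statistical part of the argument follows the pattern of sparse detection \citep{ITV}, and mixtures over orthogonal code functions are also used by \citet{HS}. The network part combines the sawtooth maps of \citet{Tel}, the representation of about $N^2L$ knots in the manner of \citet{DDFHP}, and the exchange of weight size for depth \citep{EPGB}.

The matching upper bound uses balancing, as developed by \citet{AIW}, \citet{HW} and, for general learners, \citet{GYCF}. In sparse models it is known that one simple nuisance function can be enough \citep{BWZ,LWW}. We give a short version of these arguments that loses no logarithm. The lower bound is the main contribution.

Section 2 states the main results. Section 3 applies them to confidence intervals and tests, and Section 4 to the noise variance. All proofs are in Section 5, and Section 6 discusses what is left open.

\section{Main results}

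Throughout the paper,
\[
N\ge25,\qquad L\ge170,\qquad 1\le d\le N,\qquad n\ge3,
\]
and all four numbers may vary together. We have not tried to optimize the numerical thresholds. For $B\ge1$, let $\mathcal Q_B$ be the set of distributions on $[0,1]^d$ whose first coordinate has a Lebesgue density bounded by $B$. We write $\TV$ for the total variation distance.

We start with a statement that does not refer to treatment effects. Let $(q_s)_{s\in[-1,1]}$ be a measurable family of distributions for a response $Z$, and put
\[
\bar q=\frac{q_1+q_{-1}}2,\qquad \chi=\int\Big(\frac{\dif q_1}{\dif\bar q}-1\Big)^2\dif\bar q .
\]
Given a covariate distribution $Q$ and a function $g$ with values in $[-1,1]$, let $P_g$ be the law of $(X,Z)$ when $X\sim Q$ and $Z\mid X\sim q_{g(X)}$. Let $\bar P=Q\otimes\bar q$. Under $\bar P$, the choice between $q_1$ and $q_{-1}$ is made by an unobserved fair coin.

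\begin{theorem}\label{T1}
There is a finite family $(g_\omega)_{\omega\in\Omega}$ of functions from $[0,1]^d$ to $[-1,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $\frac12+\delta g_\omega\in\F(N,L)$ for all $\omega\in\Omega$ and $\delta\in[0,\frac12]$.
\item[(b)] For every $B\ge1$ and $\alpha\in(0,1)$ there is a constant $V_0=V_0(B,\alpha)\ge1$ such that, whenever $Q\in\mathcal Q_B$,
\[
V\ge\max(V_0,\sqrt n)\qquad\text{and}\qquad n\chi\le\frac{V}{25000\,B},
\]
we have $Q(|g_\omega|\ne1)\le\alpha$ for all $\omega$, and
\[
\TV\Big(\frac1{|\Omega|}\sum_{\omega\in\Omega}P_{g_\omega}^{\otimes n},\ \bar P^{\otimes n}\Big)\le\alpha .
\]
\end{enumerate}
\end{theorem}

To see what this means for $\theta$, let $Z=(A,Y)$ and $0<\delta\le1/4$, and under $q_s$ let $A$ and $Y$ be independent Bernoulli variables with mean $\frac12+\delta s$. Then
\begin{equation}\label{pair}
\begin{array}{lll}
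\text{under }P_{g_\omega}: & p=\mu_0=\mu_1=\frac12+\delta g_\omega, & \theta=0;\\[1mm]
\text{under }\bar P: & p=\frac12,\quad\mu_1=\frac12+2\delta^2,\quad\mu_0=\frac12-2\delta^2, & \theta=4\delta^2,
\end{array}
\end{equation}
and $\chi\le8\delta^2$. The first line describes a confounded study with no effect. The second is a randomized experiment with a constant effect. By Theorem~\ref{T1}, the two cannot be distinguished when $\delta^2$ is a small multiple of $V/n$, although the confounder is a function of an observed covariate.

We now describe an estimator whose error is of this order. Let $\G$ be a finite set of functions from $[0,1]^d$ to $[0,1]$, closed under $f\mapsto1-f$, and put
\[
\varepsilon^2=\frac{\log|\G|+\log n}{n}.
\]
Call a function \emph{covered} if it is within $1/n$ of an element of $\G$ in supremum norm. We first estimate $\psi=\E\mu(X)$, where $\mu=\mu_1$. Take three disjoint subsamples $S_0,S_1,S_2$ of size $n_0=\lfloor n/3\rfloor$, with empirical means $\PP_0,\PP_1,\PP_2$.

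On $S_0$, let $\hat\mu$ minimize $\PP_0A(Y-f)^2$ over $f\in\G$. Let $\hat p$ be the maximum of $\kappa$ and a minimizer of $\PP_0(A-f)^2$ over $f\in\G$. For $f\in\G$ put $u_f=f-\hat\mu$ and $v_f=f-\hat p$. Given a constant $\lambda>0$, define the tolerance
\[
\tau(h)=\lambda\{\varepsilon(\PP_2h^2)^{1/2}+\varepsilon^2\}.
\]
Let $\mathcal W$ be the set of vectors $w\in[0,1/\kappa]^{S_2}$, and $\mathcal M$ the set of vectors $m\in[0,1]^{S_2}$, that satisfy respectively, for all $f\in\G$,
\begin{align}
\big|\PP_2\{(Aw-1)u_f\}\big|&\le\tau(u_f),\label{W}\\
\big|\PP_2\{(m-\hat\mu)v_f/\hat p\}-\PP_1\{A(Y-\hat\mu)v_f/\hat p^2\}\big|&\le\tau(v_f).\label{M}
\end{align}
Both sets are polytopes. Let $\hat w$ be the Euclidean projection of $(1/\hat p(X_i))_{i\in S_2}$ on $\mathcal W$, and $\hat m$ that of $(\hat\mu(X_i))_{i\in S_2}$ on $\mathcal M$. If a polytope is empty, the corresponding vector is left unchanged. Set
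\[
\hat\psi=\PP_2\{\hat m+A\hat w(Y-\hat m)\}.
\]
Finally, $\hat\theta$ is $\hat\psi$ minus the same estimator computed with $1-A$ in place of $A$.

\begin{theorem}\label{T2}
There are constants $\lambda$ and $C$, depending only on $\kappa$, such that the following holds for every distribution of $X$. If $p$ is covered, or if $\mu_0$ and $\mu_1$ are covered, then
\[
\{\E(\hat\theta-\theta)^2\}^{1/2}\le C(n^{-1/2}+\varepsilon^2).
\]
\end{theorem}

The two theorems give the minimax rate. We consider a small model and a large one.
\begin{itemize}
\item In $\Pand(Q)$, the covariate distribution $Q$ is known, $Y$ is binary, and $p$, $\mu_0$ and $\mu_1$ all belong to $\F(N,L)$.
\item In $\Por$, the covariate distribution is arbitrary, and either $p\in\F(N,L)$ or $\mu_0,\mu_1\in\F(N,L)$. It is not known which.
\end{itemize}
For a model $\mathcal P$, write $R_n(\mathcal P)=\inf_T\sup_{P\in\mathcal P}\{\E_P(T-\theta)^2\}^{1/2}$, where $T$ ranges over all estimators, and put
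\[
\rho_n=\frac1{\sqrt n}+\min\Big(1,\frac{N^2L^2\log N}{n}\Big).
\]

\begin{theorem}\label{T3}
There are constants $c=c(B)>0$ and $C=C(\kappa)$ such that, for every $Q\in\mathcal Q_B$,
\[
c\,\rho_n\le R_n(\Pand(Q))\le R_n(\Por)\le C\rho_n .
\]
\end{theorem}

Thus every model between $\Pand(Q)$ and $\Por$ has minimax rate $\rho_n$. Consistent estimation is possible if and only if $V=o(n)$, and root-$n$ estimation if and only if $V=O(\sqrt n)$. Knowledge of the covariate distribution does not change the rate, and neither does the dimension. In particular, the restriction of $NL$ to about $n^{1/4}$ in the root-$n$ results of \citet{GYCF} cannot be relaxed by any method that is valid over the whole network class.

The theorem also covers different architectures for $p$ and for the $\mu_a$, provided that one is at least as wide and as deep as the other. Such a model lies between the two models of the smaller architecture, so its rate is governed by $\min(V_p,V_\mu)/n$. The usual product bound gives $\sqrt{V_pV_\mu}/n$. The product-rate condition is therefore necessary, up to constants, for equal architectures, but not for unequal ones.

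Finally, the lower bound remains valid for every larger class, including networks with unbounded weights.

\section{Application to confidence intervals and tests}

One might hope that a data-driven interval could detect that the nuisance functions are simple, and be short in that case. The law $\bar P$ in \eqref{pair} is as simple as possible, since all its nuisance functions are constant. The next result shows that this does not help.

\begin{theorem}\label{T4}
Let $\alpha\in(0,1/3)$.
\begin{enumerate}
\item[(a)] There is an interval of length $C(\kappa)\rho_n/\sqrt\alpha$ with coverage at least $1-\alpha$ over $\Por$.
\item[(b)] Let $Q\in\mathcal Q_B$ and $V\ge\max(V_0(B,\alpha),\sqrt n)$. There is a law $\bar P\in\Pand(Q)$ with constant nuisance functions and effect $\theta(\bar P)\ge c(B)\min(1,V/n)$ for which the following holds. Every interval with coverage at least $1-\alpha$ over $\Pand(Q)$ has length at least $\theta(\bar P)$ with $\bar P$-probability at least $1-3\alpha$. Every level-$\alpha$ test of the hypothesis that $A$ and $Y$ are independent given $X$, within $\Pand(Q)$, has power at most $2\alpha$ at $\bar P$.
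\end{enumerate}
\end{theorem}

\citet{SP} proved that conditional independence cannot be tested without restrictions on the null hypothesis. Part (b) shows how much of this difficulty remains when the regressions are restricted to a given architecture. By part (a), effects exceeding a large multiple of $\rho_n$ can be detected, so the bound is sharp.

\section{Application to the noise variance}

Consider the regression of $Y$ on $X$, with $f=\E(Y\mid X=\cdot)\in\F(N,L)$, and the noise variance $\sigma^2=\E\{Y-f(X)\}^2$. The mean squared residual on a hold-out sample overestimates $\sigma^2$ by the squared error of the fit. In a linear model of dimension $k$ with known Gaussian design this bias can be avoided, and $\sigma^2$ can be estimated with error $n^{-1/2}+\sqrt k/n$ \citep{Dicker,KV}. For networks it cannot.

\begin{theorem}\label{T5}
Let $X\sim Q$ with $Q\in\mathcal Q_B$ known, and let $f\in\F(N,L)$.
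\begin{enumerate}
\item[(a)] If $Y\in[0,1]$, the minimax root mean squared error for $\sigma^2$ lies between $c(B)\rho_n$ and $C\rho_n$. The upper bound is attained by the hold-out estimator.
\item[(b)] If $Y-f(X)$ is known to be $\mathcal N(0,\sigma^2)$ and independent of $X$, with $\sigma^2\in[1,2]$, and if $V\ge\max(V_0(B,1/4),\sqrt n)$, the minimax root mean squared error is at least $c(B)\min(V/n,n^{-1/4})$.
\end{enumerate}
\end{theorem}

Part (b) shows that root-$n$ estimation requires $V=O(\sqrt n)$ even with homoscedastic Gaussian errors. We do not claim that the term $n^{-1/4}$ is sharp.

\section{Proofs}

\subsection{Useful results from testing and learning theory}

The first two results are standard; see \citet[Chapter 2]{Tsy} and \citet[Section 2.8]{BLM}.

\begin{proposition}\label{P1}
Suppose that a model contains $P_*$ and a finite family $(P_\omega)$, and that a real parameter differs by at least $\Delta$ between $P_*$ and each $P_\omega$. If the average of the $P_\omega^{\otimes n}$ is within total variation distance $\alpha$ of $P_*^{\otimes n}$, then the minimax root mean squared error is at least $\Delta(1-\alpha)/2$.
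\end{proposition}

We also use $2\TV\le(\chi^2)^{1/2}$, where $\chi^2$ is the chi-square divergence. In particular, two laws with divergence at most $1/(8n)$ have $n$-fold products within total variation distance $\frac12(e^{1/8}-1)^{1/2}<1/5$.

\begin{proposition}\label{P2}
Let $\xi_1,\dots,\xi_k$ be i.i.d.\ with $|\xi_i|\le b$, and let $t>0$. With probability at least $1-2e^{-t}$,
\[
\Big|\frac1k\sum_{i=1}^k\xi_i-\E\xi_1\Big|\le\Big(\frac{2t\,\E\xi_1^2}{k}\Big)^{1/2}+\frac{2bt}{k}.
\]
\end{proposition}

Two further standard facts are proved in Subsection 5.7 for completeness. Write $\|\cdot\|$ for the $L^2$ norm under the law of $X$. First, the least squares fits of Section 2 satisfy, with probability at least $1-4/n$,
\begin{equation}\label{pilot}
\|\hat\mu-\mu\|\le C\varepsilon\ \text{ if $\mu$ is covered},\qquad
\|\hat p-p\|\le C\varepsilon\ \text{ if $p$ is covered}.
\end{equation}
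Second, as in \citet[Lemma 5]{SH}, there is a set $\G$ that covers every function of $\F(N,L)$ and for which
\begin{equation}\label{cover}
\varepsilon^2\le C\,(V/n+n^{-1/2}),
\end{equation}
with an absolute constant $C$.

\subsection{Proof of Theorem \ref{T1}}

All the functions constructed below depend on the first covariate only, which we denote by $x$. Put
\[
D=\lfloor N/4\rfloor,\qquad H=\lfloor L/10\rfloor,\qquad M=HD^2,\qquad K=D^H .
\]
Then $D\ge6$, $H\ge17$, $D\ge N/5\ge\sqrt N$ and $H\ge L/11$. Since $D^2=K^{2/H}$ and $H\le\log K$, we get
\begin{equation}\label{MK}
M\log K=H^2D^2\log D\ge\frac V{6050},\qquad M\le K^{1/8}\log K .
\end{equation}

\medskip\noindent{\bf The square waves.}
Divide $[0,1)$ into $M$ cells $I_k=[k/M,(k+1)/M)$. Write $k=iD+j$ with $0\le i<HD$ and $0\le j<D$. Let $\Omega$ be the set of integer vectors $\omega=(\omega_k)$ such that
\[
jK<\omega_{iD+j}\le(j+1)K\qquad\text{for all }i,j.
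\]
Under the uniform distribution on $\Omega$, the $\omega_k$ are independent, and each is uniform on a set of $K$ positive integers. Let $r(t)=1$ if $\dist(t,\Z)>1/4$ and $r(t)=-1$ otherwise, and define
\[
s_\omega(x)=r\big(\omega_k(Mx-k)\big),\qquad x\in I_k .
\]
We shall build $g_\omega$ satisfying (a) and such that
\begin{equation}\label{except}
g_\omega=s_\omega\quad\text{outside a set of Lebesgue measure at most }2/K.
\end{equation}

\medskip\noindent{\bf Computing the phase.}
Put $c_{iD}=\omega_{iD}$, and $c_{iD+j}=\omega_{iD+j}-\omega_{iD+j-1}$ for $j\ge1$. These are integers between $1$ and $2K$. Let $t_i=iD/M$ and $\Delta=1/(MK)$.

For $0\le b<H$ and $0\le j<D$, let $\varphi_{b,j}$ be the continuous piecewise linear function with knots $t_i$ and $t_i+\Delta$, $bD\le i\le(b+1)D$, that vanishes outside $(t_{bD},\,t_{(b+1)D}+\Delta)$ and satisfies
\[
\varphi_{b,j}(x)=c_{iD+j}(Mx-iD-j),\qquad x\in[t_i+\Delta,t_{i+1}],\quad bD\le i<(b+1)D .
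\]
We have $|\varphi_{b,j}|\le2KD$, and its slopes are at most $4KD/\Delta$ in absolute value. Hence, on $[0,1]$, $\varphi_{b,j}$ is a linear combination of at most $2D+2$ functions $(x-t)_+$ with $t\in[0,1]$, and its coefficients are bounded by $R=8DMK^2$. The knots do not depend on $j$.

Define $h=\sum_{b,j}(\varphi_{b,j})_+$. At most two values of $b$ contribute at any point, so
\[
0\le h\le4KD^2 .
\]
On $[t_i+\Delta,t_{i+1})$ only one value of $b$ contributes, and $h(x)=\sum_jc_{iD+j}(Mx-iD-j)_+$. If $x$ also lies in $I_k$, the nonzero terms have $iD+j\le k$, and the coefficients with $iD+j\le k$ add up to $\omega_k$. Therefore
\begin{equation}\label{phase}
h(x)-\omega_k(Mx-k)\in\Z\qquad\text{for }x\in I_k\setminus\textstyle\bigcup_i[t_i,t_i+\Delta).
\end{equation}

The function $h/R$ is computed with $2H$ hidden layers. Layer $2b+1$ contains the neurons $(x-t)_+$ needed for index $b$, and layer $2b+2$ contains the $D$ neurons $(\varphi_{b,j}/R)_+$. Both layers also carry two nonnegative quantities, namely $x$ and the running sum $\sum_{b'<b}\sum_j(\varphi_{b',j}/R)_+$. The width is at most $2D+4\le N$, and all parameters lie in $[-1,1]$. The function $h/R$ is a sum of neurons of layer $2H$.

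\medskip\noindent{\bf Folding the phase.}
Let $z(t)=\dist(t,2\Z)$. This function is even and $2$-periodic, and $z(t)\equiv\pm t$ modulo $2$. Hence $z(Dz(t))=z(Dt)$. For $y\in[0,1]$,
\[
z(Dy)=D\,y_++2D\sum_{l=1}^{D-1}(-1)^l(y-l/D)_+ .
\]
Start from $y=2h/D^{H+4}$, which lies in $[0,1]$, and apply this map $H+4$ times. With $H+4$ further layers of width $D$, we obtain
\[
\zeta=z(2h)=2\,\dist(h,\Z).
\]
One more layer, with two neurons, gives
\[
G=\big(K(\zeta-\tfrac12)+\tfrac12\big)_+-\big(K(\zeta-\tfrac12)-\tfrac12\big)_+\in[0,1].
\]
Set $g_\omega=2G-1$. By \eqref{phase}, $g_\omega=s_\omega$ except on the intervals $[t_i,t_i+\Delta)$, at $x=1$, and at the points of each $I_k$ where
\[
\big|2\,\dist(\omega_k(Mx-k),\Z)-\tfrac12\big|<\frac1{2K}.
\]
The intervals have total length $HD\Delta\le1/K$. The last set has measure $1/K$, because the $\omega_k$ are integers. This proves \eqref{except}.

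\medskip\noindent{\bf Bounding the weights.}
Among the last $H+5$ layers, the parameters are bounded by $\Gamma_1=2R$ in the first, by $\Gamma_l=2D$ in the next $H+3$, and by $\Gamma_{H+5}=2DK$ in the last. In the $l$th of these layers, divide the weights by $\Gamma_l$ and the offsets by $\Gamma_1\cdots\Gamma_l$. All parameters now lie in $[-1,1]$. By positive homogeneity, the difference of the last two neurons becomes $G/\Gamma$, where $\Gamma$ is the product of the $\Gamma_l$. Using $M\le KD$ and $D\ge6$,
\[
\Gamma=2RK(2D)^{H+4}\le16D^2K^4(2D)^{H+4}\le D^{6H+12}.
\]

Append $6H+12$ layers of $D$ identical neurons. In the first, each neuron equals $G/\Gamma\ge0$. In each later layer, each neuron is the sum of the $D$ previous ones. In the output layer, give all $D$ neurons the weight $2\delta\Gamma/D^{6H+12}\in[0,1]$, and use the offset $\frac12-\delta$. The output is $\frac12-\delta+2\delta G=\frac12+\delta g_\omega$. The number of hidden layers is
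\[
2H+(H+5)+(6H+12)=9H+17\le10H\le L .
\]
This proves (a).

\medskip\noindent{\bf Decorrelation.}
Let $F\in L^2[0,1]$, and let $\xi$ be uniform on a set of $K$ positive integers. We claim that
\begin{equation}\label{decor}
\E\Big|\int_0^1r(\xi u)F(u)\dif u\Big|\le\frac{4\log K}{\sqrt K}\,\|F\|_{L^2}.
\end{equation}
The Fourier coefficients of $r$ satisfy $\hat r(0)=0$ and $|\hat r(l)|\le1/|l|$. The frequencies $|l|>K$ form a function of $L^2$ norm at most $(2/K)^{1/2}$, and this norm is unchanged by the substitution $u\mapsto\xi u$. For fixed $l\ne0$, the $K$ values of $l\xi$ are distinct, so Bessel's inequality gives $\E|\hat F(l\xi)|\le\|F\|_{L^2}/\sqrt K$. The left side of \eqref{decor} is thus at most
\[
\Big(\sqrt2+2\sum_{l=1}^K\frac1l\Big)\frac{\|F\|_{L^2}}{\sqrt K},
\]
and the claim follows because $K\ge6$.

\medskip\noindent{\bf The chi-square divergence.}
Let $\nu\le B$ be the density of the first covariate, and put $\eta=\dif q_1/\dif\bar q-1$. Then $\dif q_{-1}/\dif\bar q=1-\eta$, $\int\eta\dif\bar q=0$ and $\int\eta^2\dif\bar q=\chi\le1$. The density of $P_{s_\omega}$ with respect to $\bar P$ is $1+s_\omega\eta$. Let $\Pi$ be the average of the $P_{s_\omega}^{\otimes n}$, and let $\omega,\omega'$ be independent and uniform on $\Omega$. Then
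\[
1+\chi^2(\Pi,\bar P^{\otimes n})=\E\Big(1+\chi\int_0^1s_\omega s_{\omega'}\nu\dif x\Big)^n\le\prod_{k=0}^{M-1}\E e^{\beta U_k},
\]
where $\beta=n\chi/M$ and the variables
\[
U_k=\int_0^1r(\omega_ku)\,r(\omega'_ku)\,\nu\Big(\frac{k+u}M\Big)\dif u
\]
are independent. We have $|U_k|\le B$. Conditioning on $\omega_k'$ and using \eqref{decor} gives $\E|U_k|\le4BK^{-1/2}\log K$. The assumption on $n\chi$ and \eqref{MK} give $\beta B\le\frac14\log K$. By convexity of the exponential,
\[
\E e^{\beta U_k}\le1+\frac{\E|U_k|}{B}\,e^{\beta B}\le1+4K^{-1/4}\log K .
\]
Using \eqref{MK} again,
\begin{equation}\label{chi}
\chi^2(\Pi,\bar P^{\otimes n})\le\exp\big(4K^{-1/8}\log^2K\big)-1 .
\end{equation}

It remains to pass from $s_\omega$ to $g_\omega$. By \eqref{except}, $Q(g_\omega\ne s_\omega)\le2B/K$. By \eqref{MK}, $n\le V^2\le6050^2K^{1/4}\log^4K$. Hence
\begin{equation}\label{tv}
\TV\big(P_{g_\omega}^{\otimes n},P_{s_\omega}^{\otimes n}\big)\le\frac{2Bn}K\le2B\cdot6050^2K^{-3/4}\log^4K .
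\end{equation}
Finally, \eqref{MK} gives $K^{1/8}\log^2K\ge V/6050$, so $K\to\infty$ as $V\to\infty$, uniformly in $N$ and $L$. The right sides of \eqref{chi} and \eqref{tv} then tend to zero, as does $2B/K$. This proves (b).\qed

\subsection{Proof of Theorem \ref{T2}}

Since $\G$ is closed under $f\mapsto1-f$, it suffices to treat $\hat\psi$. Constants in this proof depend only on $\kappa$. We may assume that $\varepsilon\le1$, because $\hat\psi$ is bounded. Note that $1/n\le\varepsilon^2$.

\medskip\noindent{\bf A good event.}
Condition on $S_0$. For each $f\in\G$, apply Proposition~\ref{P2} with $t=n\varepsilon^2$ to
\[
u_f^2,\quad v_f^2,\quad(A/p-1)u_f,\quad(A/\hat p-1)u_f,\quad(\mu-\hat\mu)v_f/\hat p
\]
on $S_2$, and to $A(Y-\hat\mu)v_f/\hat p^2$ on $S_1$. Each of these is bounded in absolute value by $\kappa^{-2}|h(X)|$, where $h$ is the corresponding function $u_f$ or $v_f$, and $|h|\le1$. Since $|\G|e^{-t}=1/n$, there is an event $\mathcal E$ of probability at least $1-16/n$ on which \eqref{pilot} holds and all these empirical means are within $C(\varepsilon\|h\|+\varepsilon^2)$ of their conditional expectations.

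The bounds for $h^2$ show that $\|h\|+\varepsilon$ and $(\PP_2h^2)^{1/2}+\varepsilon$ are comparable on $\mathcal E$. So $\tau(h)$ is comparable to $\lambda(\varepsilon\|h\|+\varepsilon^2)$, with constants not depending on $\lambda$. Taking $\lambda$ large enough, we obtain the following three statements on $\mathcal E$, in which a function is identified with its values on $S_2$.
\begin{enumerate}
\item[(i)] $1/p\in\mathcal W$. Indeed, $(A/p-1)u_f$ has mean zero.
\item[(ii)] If $\mu$ is covered, then $\hat\mu\in\mathcal M$. Indeed, the mean of $A(Y-\hat\mu)v_f/\hat p^2$ is that of $p(\mu-\hat\mu)v_f/\hat p^2$, which is at most $C\varepsilon\|v_f\|$ in absolute value by \eqref{pilot}.
\item[(iii)] If $p$ is covered, then $1/\hat p\in\mathcal W$ and $\mu\in\mathcal M$. Indeed, the expressions inside the absolute values in \eqref{W} and \eqref{M} then have the same means as $(p-\hat p)u_f/\hat p$ and $(\mu-\hat\mu)(\hat p-p)v_f/\hat p^2$. By \eqref{pilot}, these are at most $C\varepsilon\|u_f\|$ and $C\varepsilon\|v_f\|$ in absolute value.
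\end{enumerate}
The complement of $\mathcal E$ contributes at most $C/n$ to the mean squared error, and so does $\PP_2\mu-\psi$. It remains to bound $\hat\psi-\PP_2\mu$ on $\mathcal E$.

\medskip\noindent{\bf The case where $\mu$ is covered.}
On $\mathcal E$, (i) and (ii) give $\hat w\in\mathcal W$ and $\hat m=\hat\mu$. Hence
\[
\hat\psi-\PP_2\mu=\PP_2\{A\hat w(Y-\mu)\}+\PP_2\{(A\hat w-1)(\mu-\hat\mu)\}.
\]
The vector $\hat w$ is bounded by $1/\kappa$ and is a function of $S_0$ and $(X_i,A_i)_{i\in S_2}$. Given these variables, the first term is an average of independent, centred and bounded variables. Its second moment is therefore at most $C/n$. For the second term, take $f\in\G$ within $1/n$ of $\mu$. Then $\|u_f\|\le C\varepsilon$, and by \eqref{W} this term is at most $\tau(u_f)+C/n\le C\varepsilon^2$ in absolute value.

\medskip\noindent{\bf The case where $p$ is covered.}
On $\mathcal E$, (iii) gives $\hat w=1/\hat p$, and both $\hat m$ and $\mu$ belong to $\mathcal M$. Hence
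\[
\hat\psi-\PP_2\mu=\PP_2\Big\{\frac{A(Y-\hat m)-p(\mu-\hat m)}{\hat p}\Big\}+\PP_2\Big\{\frac{(p-\hat p)(\mu-\hat m)}{\hat p}\Big\}.
\]
The vector $\hat m$ is a function of $S_0$, $S_1$ and $(X_i)_{i\in S_2}$. Given these variables, the first term is again an average of independent, centred and bounded variables, with second moment at most $C/n$. For the second term, take $f\in\G$ within $1/n$ of $p$, so that $\|v_f\|\le C\varepsilon$. Applying \eqref{M} to $\mu$ and to $\hat m$, and subtracting, bounds this term by $2\tau(v_f)+C/n\le C\varepsilon^2$.\qed

\subsection{Proof of Theorem \ref{T3}}

The middle inequality holds because $\Pand(Q)\subset\Por$. The upper bound follows from Theorem~\ref{T2} and \eqref{cover} if $V\le n$, and from the estimator $T=0$ otherwise.

For the lower bound, note that constant functions belong to $\F(N,L)$. Take $p=\mu_0=1/2$, and compare $\mu_1=1/2$ with $\mu_1=1/2+1/(4\sqrt n)$. The chi-square divergence for one observation is $1/(8n)$. Proposition~\ref{P1} gives $R_n(\Pand(Q))\ge1/(10\sqrt n)$. This proves the claim when $V<\max(V_0,\sqrt n)$, where $V_0=V_0(B,1/4)$, since then $\rho_n\le(1+V_0)/\sqrt n$.

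Otherwise, use the family $(q_s)$ leading to \eqref{pair}, with
\begin{equation}\label{delta}
\delta^2=\min\Big(\frac1{16},\ \frac V{200000\,Bn}\Big).
\end{equation}
The law $\bar q$ gives mass $\frac14+\delta^2$ to each of $(0,0)$ and $(1,1)$, and mass $\frac14-\delta^2$ to each of the other two points. This gives the second line of \eqref{pair}. Moreover, $q_1-\bar q$ equals $\delta$ at $(1,1)$, $-\delta$ at $(0,0)$, and zero elsewhere. Hence $\chi=2\delta^2/(\frac14+\delta^2)\le8\delta^2$.

By Theorem~\ref{T1}(a), all the laws in \eqref{pair} belong to $\Pand(Q)$. Theorem~\ref{T1}(b) and Proposition~\ref{P1} give $R_n(\Pand(Q))\ge\frac32\delta^2$. Together with the first bound, this proves the claim.\qed

\subsection{Proof of Theorem \ref{T4}}

Part (a) follows from Chebyshev's inequality and the upper bound in Theorem~\ref{T3}. For (b), take the laws \eqref{pair} with $\delta$ as in \eqref{delta}. A valid interval contains $0$ with probability at least $1-\alpha$ under each $P_{g_\omega}$. By Theorem~\ref{T1}, it does so with probability at least $1-2\alpha$ under $\bar P$. It also contains $4\delta^2$ with $\bar P$-probability at least $1-\alpha$, which gives the bound on its length. Under each $P_{g_\omega}$, $A$ and $Y$ are independent given $X$. A level-$\alpha$ test therefore rejects with probability at most $\alpha$ under the mixture, and at most $2\alpha$ under $\bar P$.\qed

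\subsection{Proof of Theorem \ref{T5}}

(a) Let $\hat f$ be the least squares fit over $\G$ on $S_0$. Given $S_0$, the estimator $\PP_1(Y-\hat f)^2$ has mean $\sigma^2+\|\hat f-f\|^2$ and variance at most $1/n_0$. The upper bound follows from \eqref{pilot}, applied with $A\equiv1$, and \eqref{cover}; when $V>n$ it holds because the error is at most $1$.

For the lower bound, take $Y$ binary. The constants $f=1/4$ and $f=1/4+1/(8\sqrt n)$ have chi-square divergence $1/(12n)$, and their values of $\sigma^2$ differ by at least $1/(32\sqrt n)$. This gives the term $n^{-1/2}$, which suffices when $V<\max(V_0(B,1/4),\sqrt n)$. Otherwise, let $q_s$ be the Bernoulli law with mean $\frac12+\delta s$, with $\delta$ as in \eqref{delta}, so that $\chi=4\delta^2$. We have $\sigma^2=\frac14$ under $\bar P$, and
\[
\sigma^2=\tfrac14-\delta^2\,\E g_\omega^2(X)\le\tfrac14-\tfrac34\delta^2
\]
under $P_{g_\omega}$. Theorem~\ref{T1} and Proposition~\ref{P1} complete the proof.

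(b) Let $q_s=\mathcal N(\frac12+\delta s,1)$, where $\delta^2$ is the smaller of the value in \eqref{delta} and $1/(2n^{1/4})$. Then $\eta(y)=\tanh\{\delta(y-\frac12)\}$, so $\chi\le\delta^2(1+\delta^2)\le2\delta^2$ and Theorem~\ref{T1} applies. Each $P_{g_\omega}$ has $\sigma^2=1$.

Now compare $\bar q$ with $q_*=\mathcal N(\frac12,1+\delta^2)$. Both are location mixtures of $\phi=\mathcal N(\frac12,1)$. The mixing laws are symmetric, with moments of order $2j$ equal to $\delta^{2j}$ and $(2j-1)!!\,\delta^{2j}$ respectively. The densities satisfy $q_*\ge\phi/(1+\delta^2)^{1/2}$, and $\{(2j-1)!!\}^2\le(2j)!$. Expanding in Hermite polynomials gives
\[
\chi^2(\bar q,q_*)\le(1+\delta^2)^{1/2}\sum_{j\ge2}\frac{\{(2j-1)!!-1\}^2\delta^{4j}}{(2j)!}\le2\delta^8\le\frac1{8n}.
\]
The mixture of the $P_{g_\omega}^{\otimes n}$ is thus within $\frac14+\frac15$ of $(Q\otimes q_*)^{\otimes n}$ in total variation. Under $Q\otimes q_*$ we have $f=\frac12$ and $\sigma^2=1+\delta^2$. Proposition~\ref{P1} gives the result.\qed

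\subsection{Complementary proofs}

\subsubsection*{Proof of (\ref{pilot})}
For $f\in\G$, let
\[
\ell_f=A(Y-f)^2-A(Y-\mu)^2=A(\mu-f)(2Y-f-\mu).
\]
Then $|\ell_f|\le2|f-\mu|$ and $\E\ell_f\ge\kappa\|f-\mu\|^2$. By Proposition~\ref{P2} and a union bound, with probability at least $1-2/n$,
\[
\kappa\|f-\mu\|^2\le\PP_0\ell_f+C(\varepsilon\|f-\mu\|+\varepsilon^2)\qquad\text{for all }f\in\G .
\]
If $\mu$ is covered, then $\PP_0\ell_{\hat\mu}\le2/n\le2\varepsilon^2$, and the first bound follows. The same argument, with weight $1$ and response $A$, applies to $p$. Taking the maximum with $\kappa$ does not increase the error.

\subsubsection*{Proof of (\ref{cover})}
By inserting identity layers and zero weights, every network of $\F(N,L)$ can be written with exactly $L$ hidden layers of width $N$. Since $d\le N$, it has at most $(L+1)N(N+1)$ parameters. By induction, the neurons of layer $i$ are bounded by $(N+1)^i$. If each parameter moves by at most $\gamma$ within $[-1,1]$, the largest change $e_i$ in layer $i$ satisfies $e_i\le Ne_{i-1}+\gamma(N+1)^i$. The output therefore changes by at most $\gamma(L+1)(N+1)^{L+1}$.

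Choose $\gamma$ so that this quantity equals $1/n$, and round the parameters to a grid of mesh $\gamma$ in $[-1,1]$. Clip the resulting functions to $[0,1]$, and add their images under $f\mapsto1-f$. This gives a set $\G$ with
\[
n\varepsilon^2\le CN^2L(L\log N+\log n).
\]
If $\log n\le8L\log N$, the right side is at most $9CV$. Otherwise $N^2L\le N^{2L}\le n^{1/4}$, and $N^2L\log n\le4\sqrt n$. This proves \eqref{cover}.

\section{Conclusions}

Over deep ReLU networks, the minimax error for the average treatment effect is $n^{-1/2}$ plus the squared learning error $N^2L^2\log N/n$, truncated at one. The same rate holds for the noise variance with bounded responses. Unlike the corresponding bias for linear sieves, the second term cannot be removed by any correction, even with one covariate of known distribution.

The least favourable networks oscillate very quickly. Our results therefore do not exclude faster rates under additional assumptions, such as smoothness or a bound on the Lipschitz constant. They show that such assumptions are needed, and that the architecture alone does not supply them.

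Three questions remain open. We have not treated very shallow networks, nor two architectures of which one is wider and the other deeper. The estimator of Theorem~\ref{T2} also searches over a finite cover of the network class, and we do not know whether its rate can be attained in polynomial time.

\end{document}
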